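\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}

\title{Shared (shifted) runners, even less loneliness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let \(1/(n+1+E_n)\) be the infimum of loneliness over \(n\) runners with distinct positive integer velocities and arbitrary starting points. Poliakova proved that \(E_n\ge\lfloor n/287\rfloor\) and listed a rule giving the coefficient \(1/224\). We prove that \(E_n\ge n/100\) for all large \(n\), and that \(E_n\ge\lfloor n/119\rfloor\) for every \(n\). We also show that no construction of this kind can give more than \(n/11\). In contrast, if each velocity may be used \(n^{o(1)}\) times, then the infimum of loneliness is \((1+o(1))/(2n)\), matching the union bound.
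\end{abstract}

\section*{Introduction}

The lonely runner conjecture (LR) of Wills \cite{Wills} and Cusick \cite{Cusick} predicts that \(n\) runners who leave the origin of a circle of length \(1\) with distinct positive velocities are, at some moment, all at distance at least \(1/(n+1)\) from the origin. Its shifted version (SLR) \cite[Conjecture~10]{BHS} made the same prediction for arbitrary starting points. Blanco, Criado and Santos \cite{BCS} refuted SLR for \(5\le n\le17\).

Poliakova \cite{Poliakova} then asked how large the failure becomes as \(n\) grows. She wrote the worst possible loneliness as \(1/(n+1+E_n)\) and proved \(E_n\ge\lfloor n/287\rfloor\). A further rule in her Table~1 has coefficient \(1/224\), the best that we have found in the literature. She expects coefficients much closer to \(1\), which is the limit set by the union bound. In this note we prove
\[
E_n\ge n/100\qquad\text{for all large }n.
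\]
We do not determine the true coefficient, but we give two results about the remaining gap. First, the general method behind both her construction and ours cannot pass \(1/11\). Second, the coefficient \(1\) is attained once each velocity may be repeated \(n^{o(1)}\) times.

Our construction builds on \cite{Poliakova}, which in turn was inspired by the accelerations of Goddyn and Wong \cite{GW}. The three kinds of runners that we use all come from her rules. Our Steps 1--3 extend her main rule, and the moves in Steps 4 and 5 are modelled on rules with the prime \(5\) in her Table~1. The difference lies in how the moves are combined. In \cite{Poliakova}, one fixed rule is applied at scales that do not interact. Here each scale pays for a single extra runner, which enables all the savings at that scale. Different scales then share runners: a scale \(m\) borrows from \(5m\) and \(7m\), and two scales in ratio \(7:11\) or \(11:13\) hire one runner in place of two. The result on repeated velocities adapts a construction of exact covering systems by Filaseta, Ford, Konyagin, Pomerance and Yu \cite[Theorem~5]{FFKPY}.

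\paragraph{AI disclosure.} This note was written by an AI system. No proof in it depends on a computer search.

\section{The problem statement and the theorems}

Write \(\norm{x}\) for the distance from \(x\in\R\) to \(\Z\). The \emph{loneliness} of \(n\) runners with velocities \(v_i\) and shifts \(s_i\) is \(\max_t\min_i\norm{s_i+v_it}\). Following \cite{Poliakova}, we define \(E_n\) by
\[
\frac1{n+1+E_n}=\inf_{v,s}\;\max_{t\in\R}\;\min_{1\le i\le n}\norm{s_i+v_it},
\]
where \(v_1,\ldots,v_n\) are distinct positive integers. Rescaling time shows that distinct positive rational velocities give the same infimum, and we use them freely. Each runner spends a fraction at most \(2\delta\) of the time within \(\delta\) of the origin. So loneliness is always at least \(1/(2n)\), and \(E_n\le n-1\).

Our main result is the following.

\begin{theorem}\label{thm:main}
Put
\[
\kappa=\frac13\left(\frac1{48}+\frac{47}{9600}+\frac3{896}+\frac{15}{22022}\right)=0.009919\ldots>\frac1{101}.
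\]
Then \(E_n\ge\frac{\kappa}{1-\kappa}\,n-O(\log^2n)\). In particular, \(E_n\ge n/100\) for all sufficiently large \(n\).
\end{theorem}

A slightly smaller coefficient works without any restriction on \(n\).

\begin{theorem}\label{thm:all}
For every \(n\ge1\), \(E_n\ge\lfloor n/119\rfloor\).
\end{theorem}

Much more can be achieved if velocities may coincide. With \(n\) equal velocities, loneliness \(1/(2n)\) is trivially attained. It turns out that very little repetition is needed to come close to this.

\begin{theorem}\label{thm:repeat}
For every \(n\ge2\), there are \(n\) runners with loneliness less than \(3/(4n)\) such that no velocity is used more than twice. As \(n\to\infty\), there are \(n\) runners with loneliness \((1+o(1))/(2n)\) such that no velocity is used more than \(\exp\bigl(O(\sqrt{\log n\log\log n})\bigr)\) times.
\end{theorem}

The limitation of the method is Theorem~\ref{thm:barrier}, stated in the next section.

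\section{Rosters}

Fix \(N\ge1\) and put \(\delta=1/(N+1)\). By Dirichlet's theorem, every real \(t\) can be written as
\begin{equation}\label{eq:dirichlet}
t=\frac{a+\delta z}{q},\qquad 1\le q\le N,\qquad\gcd(a,q)=1,\qquad|z|\le1.
\end{equation}
We will assign a runner to each such pair \((a/q,z)\).

\begin{definition}
Consider a runner whose position at time \(t\) is \(ut+r-c\delta\), where \(u\in\Q_{>0}\), \(r\in\Q\) and \(c\in\R\). She \emph{serves} the pair \((a/q,z)\) if
\[
ua/q+r\in\Z\qquad\text{and}\qquad|uz/q-c|\le1.
\]
A \emph{roster} is a finite set of such runners in which every pair \((a/q,z)\) allowed in \eqref{eq:dirichlet} is served by someone.
\end{definition}

The runners \(1,\ldots,N\) with zero shifts form a roster. So does the configuration produced by the main rule of \cite{Poliakova}, once its velocities are halved.

\begin{proposition}\label{prop:roster}
If some roster has at most \(n\) runners, all with distinct velocities, then \(E_n\ge N-n\).
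\end{proposition}

\begin{proof}
At the time \eqref{eq:dirichlet}, a runner serving \((a/q,z)\) is at position \(\delta(uz/q-c)\) modulo \(1\). Hence the loneliness is at most \(1/(N+1)\). Adding runners with new velocities cannot increase it.
\end{proof}

We use three kinds of runners. Let \(\nu_p\) be the \(p\)-adic valuation, and put
\[
\varepsilon(v)=(-1)^{\nu_3(v)+\nu_5(v)}.
\]
For a positive integer \(v\) and a closed interval \(I\) with midpoint \(\mu\), define the following runners.
\[
\begin{array}{lllc}
\text{runner}&\text{conditions}&\text{position at time }t&\text{velocity}\\ \midrule
Z(v,I)&|I|=2&vt-\mu\delta&v\\
H(v,I)&|I|=4,\ v\text{ even}&(vt+1-\mu\delta)/2&v/2\\
Q(v,I)&|I|=8,\ v\equiv2\ (\mathrm{mod}\ 4)&(vt-\varepsilon(v)v/2-\mu\delta)/4&v/4
\end{array}
\]
If \(q\equiv2\pmod4\), the \emph{sign} of a reduced fraction \(a/q\) is the \(\eta\in\{1,-1\}\) for which \(a\equiv\eta q/2\pmod4\).

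\begin{proposition}\label{prop:serve}
Let \(a/q\) be reduced, let \(v=kq\) with \(k\) a positive integer, and let \(kz\in I\). Then \((a/q,z)\) is served
\begin{itemize}
\item by \(Z(v,I)\);
\item by \(H(v,I)\), if \(k\) is odd;
\item by \(Q(v,I)\), if \(k\) is odd and \(a/q\) has sign \(\varepsilon(v)\).
\end{itemize}
\end{proposition}

\begin{proof}
In the three cases, \(ua/q+r\) equals \(ka\), \((ka+1)/2\) and \(k(a-\varepsilon(v)q/2)/4\). These are integers; in the second case this is because \(q\) is even and so \(a\) is odd. The corresponding values of \(uz/q-c\) are \(kz-\mu\), \((kz-\mu)/2\) and \((kz-\mu)/4\), which lie in \([-1,1]\).
\end{proof}

When the interval is omitted, we mean
\[
Z(v)=Z(v,[-1,1]),\qquad H(v)=H(v,[-1,3]),\qquad
Q(v)=\begin{cases}Q(v,[-3,5])&\text{if }3\mid v,\\ Q(v,[-1,7])&\text{if }3\nmid v.\end{cases}
\]
Table~\ref{tab:serve} collects the cases of Proposition~\ref{prop:serve} that we use most.

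\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{An entry \(q:J\) means that the runner serves \((a/q,z)\) for all reduced \(a/q\) and all \(z\in J\), provided \(q\) is an integer. In the last two rows, \(a/q\) must have sign \(\varepsilon(v)\).}
\label{tab:serve}
\medskip
\begin{tabular}{lllll}
\toprule
\(Z(v)\)&\(v:[-1,1]\)\\
\(Z(v,[-2,0])\)&\(v:[-1,0]\)&\(v/2:[-1,0]\)\\
\(Z(v,[-3,-1])\)&\(v/2:[-1,-\frac12]\)&\(v/3:[-1,-\frac13]\)\\
\(H(v)\)&\(v:[-1,1]\)&\(v/3:[-\frac13,1]\)\\
\(Q(v)\), \(3\mid v\)&\(v:[-1,1]\)&\(v/3:[-1,1]\)&\(v/5:[-\frac35,1]\)&\(v/9:[-\frac13,\frac59]\)\\
\(Q(v)\), \(3\nmid v\)&\(v:[-1,1]\)&\(v/7:[-\frac17,1]\)\\
\bottomrule
\end{tabular}
\end{table}

Before building a small roster, we show that rosters cannot be very small. The next theorem allows all runners from the definition, not just our three kinds, and it allows repeated velocities.

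\begin{theorem}\label{thm:barrier}
Every roster has at least \(N-\frac12\lfloor N/6\rfloor\) runners. Consequently, Proposition~\ref{prop:roster} cannot give a lower bound on \(E_n\) larger than \(n/11\).
\end{theorem}

\begin{proof}
Say that a runner \emph{takes} the end \((a/q,\pm)\) if she serves \((a/q,\pm z)\) for all \(z<1\) sufficiently close to \(1\). A roster is finite, and for fixed \(a/q\) each runner serves a closed interval of values of \(z\), possibly empty. So every end with \(q\le N\) is taken.

Put \(\omega(q)=1/2\) if \(6\mid q\), and \(\omega(q)=1\) otherwise. The \emph{load} of a runner is the sum, over \(q\le N\) and both choices of \(\pm\), of \(\omega(q)\) times the density of those \(a\) for which she takes \((a/q,\pm)\). Here density is measured among the integers coprime to \(q\). The loads add up to at least \(2\sum_{q\le N}\omega(q)=2N-\lfloor N/6\rfloor\). It therefore suffices to show that each load is at most \(2\).

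Fix a runner, and write \(-r=e/d\) and \(ud=v/w\) in lowest terms. The solutions of \(ux+r\in\Z\) are \(x=wb/v\) with \(b\equiv e\pmod d\). In lowest terms such an \(x\) has denominator \(q=v/k\), where \(k=\gcd(b,v)\) is coprime to \(d\). For a given \(k\), the numerators are the numbers \(wb'\) with \(\gcd(b',q)=1\) and \(kb'\equiv e\pmod d\). Their density among the integers coprime to \(q\) is
\[
\rho=\frac1{wd}\prod_{p\mid\gcd(v,d)}\frac p{p-1}\le\frac1F,\qquad\text{where }F=w\varphi(d).
\]
Since \(uz/q=kz/(wd)\), she serves \((x,z)\) exactly when \(kz\) lies in a fixed closed interval \(I\) of length \(2wd\).

Let \(\Lambda\) be the set of integers \(\pm k\) for which she takes some end \((a/q,\pm)\) with \(q=v/k\le N\). Her load is \(\rho\sum_{\ell\in\Lambda}\omega(v/|\ell|)\). The elements of \(\Lambda\) lie in \(I\), divide \(v\), and are coprime to \(d\). Hence \(|\Lambda|\le2F+1\), and we are done unless equality holds.

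In that case \(\Lambda\) contains every integer of \(I\) coprime to \(d\), and both endpoints of \(I\) are among them. If \(\ell\in\Lambda\), then \(\ell z\in I\) for \(z\) slightly less than \(1\). So the left endpoint \(\ell_0\) is negative and the right endpoint is positive, and therefore \(1,-1\in\Lambda\). If \(6\mid v\), these two elements have weight \(1/2\), and the load is at most \(2F\rho\le2\).

Otherwise some \(p\in\{2,3\}\) does not divide \(v\). The integers \(\ell_0,\ell_0+d,\ell_0+2d\) lie in \(\Lambda\), so none of them is divisible by \(p\). This forces \(p\mid d\). Then \(\rho\le2/(3F)\), and the load is at most \(\frac23(2+1/F)\le2\).
\end{proof}

\section{A roster with shared runners}

For a positive integer \(m\) coprime to \(6\), the \emph{block} \(m\) consists of all numbers \(2^i3^jm\) with \(i\ge-1\) and \(j\ge0\). Different blocks are disjoint. The \emph{size} of block \(m\) is \(M=N/m\). The moves that we make in a block depend on its size, through the sets
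\[
\begin{gathered}
\cT=\bigcup_{k\ge0}9^k\bigl([120,216)\cup[432,600)\bigr),\qquad
\cO=\bigcup_{k\ge0}4^k[48,96),\\
\cB=[192,384)\cup\bigcup_{k\ge0}4^k[768,1344)\subset\cO.
\end{gathered}
\]
They are chosen so that
\begin{equation}\label{eq:lend}
M\in\cT\ \Longrightarrow\ M/5\ge24,\ M/5\notin\cT;
\qquad
M\in\cB\ \Longrightarrow\ M/7\ge24,\ M/7\notin\cB.
\end{equation}
Indeed, \(\cT/5\) is the union of the sets \(9^k([24,43.2)\cup[86.4,120))\), which miss \(\cT\). Likewise, \(\cB/7\) is contained in the union of \([27,55)\) and the sets \(4^k[96,192)\), which miss \(\cB\).

Let \(\mathcal L=\{24\cdot4^x9^y:x,y\in\Z_{\ge0}\}\setminus\{24\}\), and define
\[
g(M)=\#\{L\in\mathcal L:L\le M\}+\mathbf 1_{\cT}(M)+\mathbf 1_{\cB}(M),
\]
\[
S(N)=\sum_{\gcd(m,6)=1}g(N/m)+\#\{b\ge1:\gcd(b,6006)=1,\ 528\le N/b<1056\}.
\]
Here \(6006=2\cdot3\cdot7\cdot11\cdot13\).

\begin{theorem}\label{thm:construction}
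For every \(N\), there is a roster of \(N-S(N)\) runners with distinct velocities.
\end{theorem}

\begin{proof}
We start from \(Z(1),\ldots,Z(N)\) and make six rounds of changes. After each round we still have a roster with distinct velocities. Steps 1--5 are performed in blocks of size \(M\ge24\) only. Unless another reason is given, claims about who serves what are read from Table~\ref{tab:serve}.

\medskip
\emph{Step 1: paying for one extra runner.}
Let \(K\) be the largest integer with \(2\cdot3^K\le M\), so \(K\ge2\). Replace the runners \(Z(2\cdot3^jm)\), \(0\le j\le K\), by
\[
Q(2\cdot3^jm),\qquad0\le j\le K+1.
\]
A denominator \(q=2\cdot3^jm\le N\) is served by \(Q(q)\) for one sign and by \(Q(3q)\) for the other, because \(\varepsilon(3q)=-\varepsilon(q)\). The new velocities \(3^jm/2\) are not integers, so they were vacant. The number of runners grows by one, and all velocities \(2\cdot3^jm\) are now vacant.

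\medskip
\emph{Step 2: halving velocities.}
For every odd \(j\) and every \(i\ge2\) with \(2^i3^j\le M\), replace \(Z(2^i3^jm)\) by \(H(2^i3^jm)\). The new velocities \(2^{i-1}3^jm\) are distinct, and they were vacated in Step 1 or in this step. Let \(h_j\) be the number of replacements made for a given \(j\). The \(h_j\) denominators
\begin{equation}\label{eq:half}
2^i3^{j-1}m,\qquad2\le i\le h_j+1,
\end{equation}
are now also served on \([-\frac13,1]\) by the runners \(H\).

\medskip
\emph{Step 3: pairing.}
For each odd \(j\), group the denominators \eqref{eq:half} into pairs \(\{q,2q\}\), starting from the largest. For each pair, replace \(Z(q)\) and \(Z(2q)\) by \(Z(2q,[-2,0])\), which serves both denominators on \([-1,0]\). If \(h_j\) is odd, then \(4\cdot3^{j-1}m\) stays unpaired and keeps her runner.

We have saved \(\sum_j\lfloor h_j/2\rfloor\) runners. Now \(h_{2y+1}\ge2(x+1)\) holds exactly when \(24\cdot4^x9^y\le M\). So the net saving of Steps 1--3 is \(\#\{L\in\mathcal L:L\le M\}\).

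\medskip
\emph{Step 4: borrowing from block \(5m\).}
Suppose that \(M\in\cT\). We define \(J\) and \(v=4\cdot3^Jm\) in two cases. In both of them \(v\le N<2v\).

If \(M\in9^k[120,216)\), put \(J=2k+3\). Then \(h_J=1\), the runner \(H(v)\) is present, the velocity \(v\) is vacant, and \(v/3\) is unpaired. Replace \(Z(v/3)\) by \(Z(v,[-3,-1])\).

If \(M\in9^k[432,600)\), put \(J=2k+4\). Then \(h_{J-1}=3\), so \(v/9\) is unpaired and does not depend on \(H(v/3)\). Also \(h_{J+1}=0\), so \(Z(v)\) is present. Replace \(H(v/3)\) and \(Z(v)\) by \(H(v)\) and \(Z(v,[-3,-1])\). The velocity \(v/2\) has been vacant since Step 1.

In either case the number of runners is unchanged, and \(H(v)\) and \(Z(v,[-3,-1])\) together serve the denominators \(v\) and \(v/3\) completely. In addition, \(q=v/2=2\cdot3^Jm\) is now served on \([-1,-\frac12]\).

Block \(5m\) has size \(M/5\ge\max(24,\,2\cdot3^{J-1})\), so it received the runner \(Q(5q)\) in Step 1. By \eqref{eq:lend}, that block is not changed in the present step. The runner \(Q(5q)\) serves \(q\) on \([-\frac35,1]\) for the sign \(\varepsilon(5q)=-\varepsilon(q)\), and \(Q(q)\) takes care of the other sign. Thus \(q\) no longer needs \(Q(3q)\).

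If \(3q>N\), delete \(Q(3q)\). Otherwise \(3q\le N<9q\), and we replace \(Q(3q)\) and \(Q(9q)\) by \(Z(3q)\). The velocity \(3q\) is vacant, because it was vacated in Step 1 and \(6q>N\). Either way we save one runner.

Since \(J\ge3\), this step never touches \(Z(4m)\), \(H(12m)\), \(Q(2m)\), \(Q(6m)\) or \(Q(18m)\). The remaining steps remove no runner \(Q(v)\) with \(3\mid v\), so the runners borrowed here stay in place.

\medskip
\emph{Step 5: borrowing from block \(7m\).}
Suppose that \(M\in\cO\). Then \(h_1\) is odd, so \(4m\) is unpaired. Replace \(Z(4m)\) by \(Z(4m,[-2,0])\). Together with \(H(12m)\), she still serves \(4m\), and she also serves \(2m\) on \([-1,0]\). The denominator \(2m\) is served completely for the sign \(-\varepsilon(m)\) by \(Q(6m)\), and on \([-\frac13,\frac59]\) for the sign \(\varepsilon(m)\) by \(Q(18m)\). So block \(m\) needs \(Q(2m)\) only for
\begin{equation}\label{eq:hole}
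\text{denominator }2m,\qquad\text{sign }\varepsilon(m),\qquad z\in[\tfrac59,1].
\end{equation}

If moreover \(M\in\cB\), delete \(Q(2m)\), which saves one runner. By \eqref{eq:lend}, block \(7m\) received \(Q(14m)\) in Step 1 and keeps her in this step. She serves \eqref{eq:hole}, since \(\varepsilon(14m)=\varepsilon(m)\).

\medskip
\emph{Step 6: one runner for two blocks.}
Let \(b\) be coprime to \(6006\), with \(528\le N/b<1056\). Put
\[
(p,p')=(7,11)\quad\text{if }N/b<672,\qquad(p,p')=(11,13)\quad\text{otherwise}.
\]
The blocks \(pb\) and \(p'b\) both have size in \([48,96)\), which lies in \(\cO\setminus\cB\). Replace their runners \(Q(2pb)\) and \(Q(2p'b)\) by the single runner
\[
Q\bigl(2pp'b,\,[p'-8,p']\bigr).
\]
We have \(p'-8\le5p/9\) in both cases. So her interval contains both \(p\cdot[\frac59,1]\) and \(p'\cdot[\frac59,1]\). Also \(\varepsilon(2pp'b)=\varepsilon(pb)=\varepsilon(p'b)\). By Proposition~\ref{prop:serve}, she serves \eqref{eq:hole} for both blocks.

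It remains to exclude conflicts. Since \(b\) is coprime to \(7\cdot11\cdot13\), different values of \(b\) involve different blocks. The new velocity \(pp'b/2\) is not an integer, and it lies in a block of size less than \(24\), so it was vacant. Finally, the runners borrowed in Step 5 are the \(Q(14m)\) with \(N/m\in\cB\). Such a runner could be removed here only if \(m=b\) and \(N/b\in[528,672)\), and this interval misses \(\cB\). Thus each \(b\) saves one more runner.

\medskip
Steps 1--5 save \(g(N/m)\) runners in block \(m\), and Step 6 accounts for the last term of \(S(N)\).
\end{proof}

We now count the savings. Let \(c(x)\) be the number of positive integers \(m\le x\) coprime to \(6\). Then \(c(x)=x/3+O(1)\) and \(c(x)>(x-2)/3\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are \(N/(3L)+O(1)\) blocks of size at least \(L\), and \(\frac N3(\frac1A-\frac1B)+O(1)\) blocks with size in \([A,B)\). Only \(O(\log^2N)\) elements of \(\mathcal L\) and intervals of \(\cT\) and \(\cB\) meet \([1,N]\). The main terms of all the others add up to \(O(\log N)\). The four kinds of savings therefore contribute \(N/3\) times
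\begin{align*}
\sum_{L\in\mathcal L}\frac1L=\frac1{24}\left(\frac43\cdot\frac98-1\right)&=\frac1{48},\\
\frac98\left(\frac1{120}-\frac1{216}+\frac1{432}-\frac1{600}\right)&=\frac{47}{9600},\\
\frac1{192}-\frac1{384}+\frac43\left(\frac1{768}-\frac1{1344}\right)&=\frac3{896},\\
\frac67\cdot\frac{10}{11}\cdot\frac{12}{13}\left(\frac1{528}-\frac1{1056}\right)&=\frac{15}{22022},
\end{align*}
and \(S(N)=\kappa N+O(\log^2N)\).

For large \(n\), take \(N=\lfloor n/(1-\kappa)-C\log^2n\rfloor\), with a constant \(C\) large enough that \(N-S(N)\le n\). Theorem~\ref{thm:construction} and Proposition~\ref{prop:roster} give \(E_n\ge N-n\). Finally, \(\kappa>1/101\) is equivalent to \(\kappa/(1-\kappa)>1/100\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The smallest elements of \(\mathcal L\) are \(96,216,384,864,1536,1944\). The set \(\cT\) contains \([120,216)\) and \([1080,1944)\), and \(\cB\) contains \([192,384)\) and \([768,1344)\). It follows that \(g(M)\) is at least the number of elements not exceeding \(M\) in
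\[
\mathcal L'=\{96,120,192,768,864,1536\}.
\]
Hence \(S(N)\ge S'(N):=\sum_{L\in\mathcal L'}c(N/L)\), and \(S'\) is nondecreasing.

We claim that \(S'(120k)\ge k\) for every integer \(k\ge1\). Since \(\sum_{L\in\mathcal L'}120/L>3.248\), we have \(S'(120k)>3.248k/3-4\), which exceeds \(k-1\) for \(k\ge37\). For smaller \(k\), list the numbers \(\lceil Lm/120\rceil\), with \(L\in\mathcal L'\) and \(m\) coprime to \(6\), in increasing order and with multiplicity. The list begins
\[
\begin{gathered}
1,1,2,4,5,6,7,7,8,8,9,11,11,12,13,13,14,16,\\
17,18,19,19,20,21,23,24,25,25,28,28,29,30,31,31,32,33.
\end{gathered}
\]
Its \(k\)-th entry is at most \(k\) for every \(k\le36\), which proves the claim.

Given \(n\), put \(k=\lfloor n/119\rfloor\) and \(N=n+k\ge120k\). Then \(S(N)\ge k\), so there is a roster of at most \(n\) runners with distinct velocities. Proposition~\ref{prop:roster} gives \(E_n\ge k\).
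\end{proof}

\section{Repeated velocities}

Theorem~\ref{thm:barrier} applies even when velocities repeat, so the configurations in this section are not rosters.

\begin{proof}[Proof of Theorem~\ref{thm:repeat}]
In both parts it is enough to use at most \(n\) runners, since we may add runners with new velocities.

For the first part, put \(D=\lfloor2n/3\rfloor\) and \(\delta=1/(2D+2)<3/(4n)\). Take the runners at positions \((qt+1)/2\) for all \(q\le D\), and at positions \(qt/2\) for odd \(q\le D\). There are \(D+\lceil D/2\rceil\le n\) of them, and each velocity occurs at most twice. By Dirichlet's theorem, every \(t\) satisfies \(|qt-a|\le2\delta\) for some coprime \(a,q\) with \(q\le D\). If \(a\) is odd, then \(\norm{(qt+1)/2}\le\delta\). If \(a\) is even, then \(q\) is odd and \(\norm{qt/2}\le\delta\).

For the second part, let \(n\) be large, and put
\[
k=\left\lceil\sqrt{\log n/\log\log n}\right\rceil,\qquad P=\tfrac12n^{1/(k+1)}.
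\]
The set \(\mathcal P\) of primes in \((P,2P]\) has at least \(P/(2\log P)\) elements. We build a partition of \(\Z\) into residue classes. Start from the class \(0\bmod1\), labelled by any prime of \(\mathcal P\). In each round, split every class modulo \(d\) with label \(p\) into its \(p\) subclasses modulo \(dp\), and label these by primes of \(\mathcal P\) as evenly as possible. In each splitting, a label is used at most \(4\log P+1\le\log n\) times.

After \(k\) rounds there are at most \((2P)^k=n/(2P)\) classes. Each modulus \(d\) is a product of \(k\) primes from \(\mathcal P\), so \(d>P^k\). These primes can be ordered in at most \(k!\) ways, and each order accounts for at most \(2P(\log n)^{k-1}\) classes.

Define \(\delta\) by \(1/(2\delta)=n-n/(2P)\). For a class \(a\bmod d\) of the partition, consider the times \(t\in[a,a+1]+d\Z\). At these times, \(t/d\) lies in one arc of length \(1/d\). So \(\lceil1/(2\delta d)\rceil\) suitably shifted runners of velocity \(1/d\) ensure that someone is within \(\delta\) of the origin at all of them. The numbers \(1/d\) add up to \(1\) over the classes. Hence we cover all times with at most \(1/(2\delta)+n/(2P)=n\) runners, and \(\delta=(1+o(1))/(2n)\).

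Since \(n/P^k=2^{k+1}P\), each velocity is used at most
\[
k!\cdot2P(\log n)^{k-1}\cdot(2^{k+1}P+1)=\exp\bigl(O(\sqrt{\log n\log\log n})\bigr)
\]
times.
\end{proof}

\section{Discussion}

The natural goal is the asymptotic value of \(E_n/n\), and we fall well short of it: we do not even know that the limit exists. The best coefficient obtainable from rosters lies between \(1/100\) and \(1/11\), and we do not claim that \(\kappa\) is optimal. Poliakova suspected that a substantial improvement needs new techniques. Theorem~\ref{thm:barrier} confirms this in a precise form, since a coefficient above \(1/11\) requires giving up the intervals \eqref{eq:dirichlet} as the objects to be served. Our first saving occurs at \(N=96\), as hers does, so we do not lower her threshold \(n\ge95\) for \(E_n\ge1\).

Theorem~\ref{thm:repeat} shows how much depends on the velocities being distinct. Using each velocity twice already gives the coefficient \(1/3\), and multiplicity \(n^{o(1)}\) gives the coefficient \(1\). For ordinary LR, where repeating a velocity is useless, Hu and Jing have announced a lower bound \((1+c)/(2n)\) on loneliness, as reported in \cite{Beker}. Any proof of such a bound with shifts must break down when velocities may repeat \(\exp(C\sqrt{\log n\log\log n})\) times, for a suitable constant \(C\).

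\end{document}
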